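\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frt}{\mathfrak t}
\newcommand{\calB}{\mathcal B}
\newcommand{\calO}{\mathcal O}
\newcommand{\calK}{\mathcal K}
\newcommand{\calV}{\mathcal V}
\newcommand{\Fn}{\mathcal F_\nabla}
\newcommand{\cc}{\mathbf c}
\newcommand{\st}{^{\{f\}}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\leLR}{\leq_{\mathrm{LR}}}
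\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\HMF}{\mathbf{HMF}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Mil}{Mil}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Cohen-Macaulay approximations of Soergel bimodules\\ via Jacobian rings and nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Becker proved that the indecomposable Soergel bimodule of a permutation whose Robinson-Schensted shape has more than $n$ rows has trivial Cohen-Macaulay approximation with respect to the potential $\sum x_i^{n+1}$. We determine exactly which Soergel bimodules have trivial approximation, for every finite Coxeter group and every invariant potential $f$. This happens if and only if the corresponding Kazhdan-Lusztig element annihilates the sign-twisted Jacobian ring of $f$. For Weyl groups it happens if and only if $df$ is nonzero on the special nilpotent orbit of the two-sided cell. As a consequence we obtain the complexity of the intersection cohomology of a Schubert variety over the cohomology ring of the flag variety. If $f$ has an isolated critical point, we also show that stabilization is full on Soergel bimodules and compute the dimensions of all morphism spaces. The main tool is an algebraic proof, valid for all finite Coxeter groups, that the Hochschild homology of a Soergel bimodule is free.
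\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Be}, Becker showed that the matrix factorizations which Khovanov and Rozansky \cite{KR} attach to MOY-braids come from Soergel bimodules: one views the bimodule as a module over a hypersurface ring and takes its maximal Cohen-Macaulay approximation. This operation, called stabilization, makes sense well beyond the symmetric group, and we begin by describing it.

Let $W$ be a finite Coxeter group. Let $V$ be its complexified geometric representation, to which we allow adding a trivial summand, and assume $r:=\dim V\geq1$. Put $R:=\CC[V]$ and $A:=R^W$, and let $\frm\subset A$ be the ideal of invariants vanishing at $0$. By a \emph{potential} we mean any nonzero $f\in\frm$, homogeneous or not. Let $S$ be the completion of $R\otimes R$ at the origin. Every Soergel bimodule $B$ is annihilated by
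\[F\ :=\ f\otimes1-1\otimes f,\]
so its completion is a module over $S/(F)$. The Cohen-Macaulay approximation of this module corresponds to an object $B\st$ of the homotopy category $\HMF(S,F)$ of matrix factorizations, the \emph{stabilization} of $B$. It is zero precisely when the module has finite projective dimension over $S/(F)$. For homogeneous $f$ this is the same as finite projective dimension of $B$ over the graded ring $(R\otimes R)/(F)$.

Let $B_w$, $w\in W$, be the indecomposable Soergel bimodules. Becker's vanishing theorem \cite[Theorem 3]{Be} concerns $W=\mathfrak S_m$ and $f=x_1^{n+1}+\dots+x_m^{n+1}$. It states that $B_w\st\simeq0$ if the Robinson-Schensted shape of $w$ has more than $n$ rows, and so explains where the $\mathfrak{sl}(n)$ relations come from. The proof moves $w$ within its two-sided cell to the longest element of a parabolic subgroup. In other types a cell need not contain such an element, and there is no MOY calculus with which to detect that a stabilization is nonzero.

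\vskip3mm
\noindent\textbf{Main Question:} \textit{For general $W$ and $f$, which Soergel bimodules does stabilization kill, and what are the morphisms between the remaining ones?}
\vskip3mm

Let $b_w\in\ZZ W$ be the Kazhdan-Lusztig basis at $q=1$, so that $b_s=1+s$ for a simple reflection $s$. Write $(\partial f)$ for the ideal generated by the partial derivatives of $f$, and consider the finite-dimensional $W$-module
\[\Ob_f\ :=\ \sgn\otimes\, R/\big(\frm R+(\partial f)\big).\]
Each two-sided cell $\cc$ determines a set $\Irr(\cc)$ of irreducible representations. In our conventions (Section \ref{ss:cells}) the longest element $w_0$ is minimal for $\leLR$ and corresponds to the trivial representation.

\begin{introthm}[see Theorem \ref{thm:main}]\label{i1}
For any finite Coxeter group $W$, any potential $f$ and any $w\in W$, the following are equivalent:
\begin{enumerate}
\item[(a)] $B_w\st\simeq0$.
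\item[(b)] $b_w$ acts as zero on $\Ob_f$.
\item[(c)] No representation in $\Irr(\cc)$, for any cell $\cc\leLR w$, occurs in $\Ob_f$.
\end{enumerate}
\end{introthm}

Now let $W$ be the Weyl group of a complex reductive Lie algebra $\frg$, acting on a Cartan subalgebra $V=\frt$. Then $f$ extends uniquely to an invariant polynomial on $\frg$. The cell of $w$ determines a special nilpotent orbit $\calO_w$, which is zero for $w=1$ and regular for $w=w_0$.

\begin{introthm}[see Theorem \ref{thm:orbit}]\label{i2}
Let $e\in\calO_w$. For every potential $f$,
\[B_w\st\simeq0\quad\Longleftrightarrow\quad df(e)\neq0.\]
\end{introthm}

For $\frg=\mathfrak{gl}_m$ and $f=\tr X^{n+1}$ the condition reads $e^n\neq0$. The Jordan type of $e$ is the transpose of the Robinson-Schensted shape of $w$, so Becker's theorem is one implication in this case. Letting $f$ vary gives a statement in which matrix factorizations no longer appear.

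\begin{introcor}[see Corollary \ref{cor:cx}]
Let $\frg$ be semisimple. The complexity of the intersection cohomology of the Schubert variety of $w$, as a module over the cohomology ring of the flag variety, is the corank of the differential of the adjoint quotient $\frg\to\frt/W$ along $\calO_w$.
\end{introcor}

We deduce Theorems \ref{i1} and \ref{i2} from a description of morphisms. Let $\widehat R$ be the completion of $R$ at $0$. We call $f$ \emph{isolated} if
\[\Omega_f\ :=\ \sgn\otimes\,\widehat R/(\partial f)\]
is finite-dimensional, possibly zero. Let $b\mapsto b^*$ be the linear anti-involution of $\CC W$ which inverts group elements.

\begin{introthm}[see Theorems \ref{thm:full} and \ref{thm:dim}]\label{i3}
Let $f$ be isolated. Then stabilization is full on Soergel bimodules, there are no odd morphisms between their stabilizations, and
\[\dim\Hom_{\HMF}\big(B_x\st,B_y\st\big)\ =\ \tr\big(b_x^*b_y\mid\Omega_f\big).\]
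The nonzero $B_w\st$ are indecomposable and pairwise non-isomorphic.
\end{introthm}

This in turn rests on a result which involves no potential.

\begin{introthm}[see Theorem \ref{thm:free}]\label{i4}
For any finite Coxeter group, all $\Ext$-groups over $R\otimes R$ between Soergel bimodules are free $R$-modules.
\end{introthm}

Some cases of these theorems are known. For $\mathfrak S_m$ and a power sum, the converse of Becker's theorem and the dimensions of morphism spaces follow from the MOY calculus of \cite{KR}, and the resulting categories are studied in \cite{MY}. We claim nothing new in that case. The spectral sequence we use is the one Rasmussen \cite{Ra} introduced there. Theorem \ref{i4} was proved by Rasmussen \cite{Ra} in type $A$, by Webster and Williamson \cite{WW} for Weyl groups using character sheaves, and by Li \cite{Li} for dihedral groups. Our proof is uniform and also covers $H_3$ and $H_4$. We are not aware of earlier versions of Theorems \ref{i1}--\ref{i3} for general $W$.

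Several ideas in the proofs are borrowed. The Hochschild homology of the whole Soergel category was computed from its standard filtration by Elias and Lauda \cite{EL} in degree zero, and by Gorsky, Hogancamp and Wedrich \cite{GHW} in all degrees. We use a version with coefficients. Our Lemma \ref{lem:retract} is modelled on the fact, exploited in \cite{WW}, that only summands of the Grothendieck-Springer sheaf contribute to Hochschild homology. The Euler characteristic in Section \ref{ss:euler} is an instance of the Riemann-Roch formula of \cite{PV}, and we evaluate it with a theorem of Wall \cite{Wa}. The Perron-Frobenius description of special representations is due to Kildetoft and Mazorchuk \cite{KM}. The ranks appearing in the Corollary were studied by Richardson \cite{Ri}.

\vskip3mm
\textbf{Structure:} Section \ref{s:basics} collects what we need about Soergel bimodules and cells. In Section \ref{s:free} we prove Theorem \ref{i4}, and in Section \ref{s:stab} we deduce Theorem \ref{i3}. Section \ref{s:vanish} removes the hypothesis that $f$ is isolated and proves Theorem \ref{i1}. Section \ref{s:orbits} contains the proof of Theorem \ref{i2} and examples.

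\section{Basics on Soergel bimodules}\label{s:basics}

In this section we fix notation and state the results from the literature on which the algebraic part of the paper depends.

\subsection{Standard filtrations}

Unadorned tensor products are over $\CC$, and $R^e:=R\otimes R$ is graded with linear forms in degree $2$. Bimodules are finitely generated graded $R^e$-modules. We suppress grading shifts, and $\Hom$ without subscript denotes bimodule homomorphisms of all degrees.

A Bott-Samelson bimodule is a tensor product over $R$ of bimodules $B_s=R\otimes_{R^s}R$ for simple reflections $s$. The category $\calB$ of Soergel bimodules consists of the summands of finite sums of these. Its objects are free of finite rank as left and as right $R$-modules, and the two actions of $A$ on them agree. The functors $B_s\otimes_R-$ and $-\otimes_RB_s$ are exact and self-adjoint. Hence tensoring with a Bott-Samelson bimodule $B$ is biadjoint to tensoring with the reversed product $B^*$. We also recall that $B_{w_0}\cong R\otimes_AR$; see \cite{Wi}.

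For $x\in W$ let $R_x$ be the ring of functions on the graph $\{(xv,v)\}\subset V\times V$. For a bimodule $N$ let $\Gamma_{\leq i}N$ be the submodule of elements supported on the union of the graphs of the $x$ with $\ell(x)\leq i$.

\begin{definition}
The category $\Fn$ consists of the bimodules $N=\Gamma_{\leq\ell(w_0)}N$ such that for all $i$
\[\Gamma_{\leq i}N/\Gamma_{\leq i-1}N\ =\ \bigoplus_{\ell(x)=i}\Gamma^xN,\]
where $\Gamma^xN$ is a finite sum of shifts of $R_x$. The $\Gamma^x$ are functors, since $\Hom(R_x,R_y)=0$ for $x\neq y$. We put $[N]:=\sum_x\rk_R(\Gamma^xN)\,x\in\ZZ W$. A short exact sequence in $\Fn$ is \emph{$\nabla$-exact} if it stays exact under every $\Gamma^x$.
\end{definition}

\begin{fact}[{\cite[Sections 5 and 6]{So}, \cite{EW}}]\label{fact:soergel}\leavevmode
\begin{enumerate}
\item[(a)] $\Fn$ contains $\calB$ and is stable under $B_s\otimes_R-$.
\item[(b)] $B_x=\Gamma_{\leq\ell(x)}B_x$ and $B_x/\Gamma_{\leq\ell(x)-1}B_x\cong R_x$.
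\item[(c)] For $B\in\calB$, the functor $\Hom(B,-)$ takes $\nabla$-exact sequences to exact sequences.
\item[(d)] The map $B\mapsto[B]$ is multiplicative on $\calB$, and $[B_w]=b_w:=\sum_xP_{x,w}(1)\,x$.
\item[(e)] With the self-dual normalization of the $B_w$, the space $\Hom(B_x,B_y)$ is non-negatively graded. Its degree zero part is $\CC$ if $x=y$ and zero otherwise.
\end{enumerate}
\end{fact}

Part (c) is a consequence of the Hom formula \cite[Theorem 5.15]{So}. By that formula the Hilbert series of $\Hom(B,N)$ is linear in the graded ranks of the $\Gamma^xN$. So the left exact sequence of $\Hom$-spaces is exact by a dimension count in each degree.

\subsection{Cells}\label{ss:cells}

As in \cite{Be}, write $x\leLR w$ if $b_x$ occurs in $b_yb_wb_z$ for some $y,z\in W$. Equivalently, $B_x$ is a summand of $B_y\otimes_RB_w\otimes_RB_z$. The equivalence classes of this preorder are the two-sided cells. For a cell $\cc$, the $b_x$ with $x\leLR\cc$ span a two-sided ideal $I_{\leq\cc}$ of $\CC W$, and those with $x\notin\cc$ among them span an ideal $I_{<\cc}$.

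\begin{definition}
$\Irr(\cc)$ is the set of irreducible representations of $W$ which are annihilated by $I_{<\cc}$ but not by $I_{\leq\cc}$.
\end{definition}

Since $\CC W$ is semisimple, these sets partition $\Irr(W)$. The irreducible representations not annihilated by $I_{\leq\cc}$ are those in $\Irr(\cc')$ for some $\cc'\leLR\cc$.

\section{Freeness of Hochschild homology}\label{s:free}

In this section we prove Theorem \ref{i4}. Put
\[T:=\bigoplus_{w\in W}B_w,\qquad \Lambda:=\End(T),\qquad h(N):=\Hom(T,N).\]
Then $h(N)$ is a right $\Lambda$-module and $\Gamma^xT$ is a left $\Lambda$-module. We view $\Lambda$ as an $R$-algebra through the right action of $R$ on $T$. Fix a Bott-Samelson bimodule $B$ and consider the $\Lambda$-bimodule
\[\Lambda_B:=\Hom(T,B\otimes_RT),\qquad \lambda\cdot\varphi\cdot\mu:=(1\otimes\lambda)\circ\varphi\circ\mu .\]
The proof has two steps. We first show that the Hochschild homology $\HH_*(\Lambda,\Lambda_B)$, taken over $\CC$, is free over $A$. We then show that it contains $\HH_*(R,B)$ as a direct summand.

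\subsection{Hochschild homology of the endomorphism algebra}

\begin{lem}\label{lem:approx}
For every $N\in\Fn$ there is a $\nabla$-exact sequence $0\to N'\to B'\to N\to0$ with $B'\in\calB$.
\end{lem}
\begin{proof}
Decompose each $\Gamma^xN$ into copies of $R_x$. Fix one copy and put $i=\ell(x)$. The sequence
\[0\to\Gamma_{\leq i-1}N\to\Gamma_{\leq i}N\to\bigoplus_{\ell(y)=i}\Gamma^yN\to0\]
is $\nabla$-exact. By Fact \ref{fact:soergel}(b),(c), the surjection from $B_x$ onto the chosen copy lifts to a map $B_x\to\Gamma_{\leq i}N$. Let $B'\to N$ be the sum of all these lifts, and let $N'$ be its kernel.

The map $B'\to N$ is surjective on each $\Gamma^x$, hence by induction on each $\Gamma_{\leq i}$. As $\Gamma_{\leq i}$ is left exact, $0\to N'\to B'\to N\to0$ stays exact under each $\Gamma_{\leq i}$, and therefore under each $\Gamma_{\leq i}/\Gamma_{\leq i-1}$. Finally, the kernel of $\Gamma^xB'\to\Gamma^xN$ is graded free over $R_x$, because this surjection splits. So $N'\in\Fn$.
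\end{proof}

\begin{lem}\label{lem:tor}
For $N\in\Fn$ we have $h(N)\otimes_\Lambda\Gamma^xT\cong\Gamma^xN$, and $\Tor^\Lambda_j(h(N),\Gamma^xT)=0$ for $j>0$.
\end{lem}
\begin{proof}
The evaluation map $h(N)\otimes_\Lambda\Gamma^xT\to\Gamma^xN$ is bijective for $N=T$, hence for $N\in\calB$. For general $N$, iterating Lemma \ref{lem:approx} gives a resolution $B'_\bullet\to N$ by Soergel bimodules which is spliced from $\nabla$-exact sequences. By Fact \ref{fact:soergel}(c), $h(B'_\bullet)$ is a projective resolution of $h(N)$. Tensoring it with $\Gamma^xT$ gives $\Gamma^xB'_\bullet$, which is a resolution of $\Gamma^xN$.
\end{proof}

\begin{prop}\label{prop:Lambda}
Each $\HH_j(\Lambda,\Lambda_B)$ is a free $A$-module of finite rank.
\end{prop}
\begin{proof}
For a $\Lambda$-bimodule $X$ write $H_j(X):=\Tor_j^{\Lambda\otimes\Lambda^{\mathrm{op}}}(\Lambda_B,X)$, with $A$ acting through $\Lambda_B$. We have to show that $H_j(\Lambda)$ is free. Filter $\Lambda$ by the two-sided ideals $\Lambda_i:=\Hom(T,\Gamma_{\leq i}T)$. By Fact \ref{fact:soergel}(c),
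\[\Lambda_i/\Lambda_{i-1}\ \cong\ \bigoplus_{\ell(x)=i}\Hom(T,\Gamma^xT)\ \cong\ \bigoplus_{\ell(x)=i}\Gamma^xT\otimes_Rh(R_x).\]
The second isomorphism is given by composition, after identifying $\Gamma^xT$ with $\Hom(R_x,\Gamma^xT)$.

\emph{Step 1: the subquotients.} Put $L:=\Gamma^xT$ and $L':=h(R_x)$. Since $L$ is free over $R$, there is an $A$-linear isomorphism
\begin{equation}\label{eq:cyclic}
\Lambda_B\Lot_{\Lambda\otimes\Lambda^{\mathrm{op}}}(L\otimes_RL')\ \cong\ \big(L'\Lot_\Lambda\Lambda_B\Lot_\Lambda L\big)\Lot_{R^e}R .
\end{equation}
Indeed, replace $L$ and $L'$ by free resolutions as $\Lambda$-$R$- and $R$-$\Lambda$-bimodules. Then the underived tensor products compute both sides, and they give the same complex.

By adjunction $\Lambda_B\cong\Hom(B^*\otimes_RT,T)$. As $B^*\otimes_RT\in\calB$, this is a projective left $\Lambda$-module, and
\[L'\Lot_\Lambda\Lambda_B\ \cong\ \Hom(B^*\otimes_RT,R_x)\ \cong\ h(B\otimes_RR_x).\]
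We have $B\otimes_RR_x\in\Fn$ by Fact \ref{fact:soergel}(a). By Lemma \ref{lem:tor}, the bracket on the right of \eqref{eq:cyclic} is therefore $\Gamma^x(B\otimes_RR_x)$, concentrated in degree zero. The two actions of $R$ on it which enter \eqref{eq:cyclic} both come from the central map $R\to\Lambda$, so both are right multiplication. Thus the bracket is a finite sum of copies of the diagonal bimodule $R$. Since $\HH_j(R,R)\cong R\otimes\bigwedge^jV^*$, it follows that $H_j(\Lambda_i/\Lambda_{i-1})$ is free of finite rank over $A$.

\emph{Step 2: the connecting maps.} Let $K$ be the fraction field of $A$. The algebra $R\otimes_AR$ maps to the centre of $\Lambda$, and $K\otimes_A(R\otimes_AR)=\prod_xK\otimes_AR_x$ is a product of fields. The ideal $K\otimes_A\Lambda_i$ is cut out by the central idempotents belonging to the $x$ with $\ell(x)\leq i$. Hence the sequence of bimodules
\[0\to\Lambda_{i-1}\to\Lambda_i\to\Lambda_i/\Lambda_{i-1}\to0\]
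splits after applying $K\otimes_A-$. As $H_j$ commutes with this localization, the connecting maps $H_j(\Lambda_i/\Lambda_{i-1})\to H_{j-1}(\Lambda_{i-1})$ have torsion image. By induction on $i$ their targets are free, so they vanish. Then $H_j(\Lambda_i)$ is an extension of two free $A$-modules of finite rank, which completes the induction.
\end{proof}

\subsection{Passing to the polynomial ring}

\begin{lem}\label{lem:retract}
The $A$-module $\HH_j(R,B)$ is a direct summand of $\HH_j(\Lambda,\Lambda_B)$.
\end{lem}
\begin{proof}
We use the Hochschild complex $C_n(D,M)=M\otimes D^{\otimes n}$ of an algebra $D$ and a bimodule $M$. It is functorial for homomorphisms of pairs $(D,M)$, unital or not. Let $B^\circ$ be $B$ with its two actions interchanged, so that $\HH_*(R,B^\circ)\cong\HH_*(R,B)$.

Let $P:=R\otimes_AR$, a summand of $T$, and let $v_1,\dots,v_{|W|}$ be a basis of $R$ over $A$. Choose a basis $t_1,\dots,t_N$ of $T$ as a \emph{left} $R$-module, consisting of the elements $1\otimes v_j\in P$ followed by a basis of the other summands. For $\lambda\in\Lambda$ and $\varphi\in\Lambda_B$ write $\lambda(t_j)=\sum_i\lambda_{ij}t_i$ and $\varphi(t_j)=\sum_i\varphi_{ij}\otimes t_i$. This defines an injective homomorphism of pairs
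\[\rho:\ (\Lambda,\Lambda_B)\longrightarrow(\Mat_N(R),\Mat_N(B^\circ)).\]

For $u\in R$ let $\iota(u)\in\Lambda$ be left multiplication by $u$ on $P$. For $b\in B$ let $\iota(b)\in\Lambda_B$ be the map
\[P\to B\otimes_RP,\qquad u\otimes v\mapsto ub\otimes(1\otimes v).\]
It is well defined because the two actions of $A$ on $B$ agree. Both $\iota(u)$ and $\iota(b)$ are extended by zero on the other summands of $T$. Then $\rho\iota(u)=uE$ and $\rho\iota(b)=bE$, where $E$ is the diagonal matrix with $|W|$ ones followed by zeros. In particular $\iota:(R,B^\circ)\to(\Lambda,\Lambda_B)$ is a homomorphism of pairs. We obtain $A$-linear chain maps
\[C_*(R,B^\circ)\xrightarrow{\ \iota\ }C_*(\Lambda,\Lambda_B)\xrightarrow{\ \rho\ }C_*(\Mat_N(R),\Mat_N(B^\circ))\xrightarrow{\ \tr\ }C_*(R,B^\circ),\]
where the last one is the generalized trace \cite[Section 1.2]{Lo},
\[\tr(m\otimes a^1\otimes\dots\otimes a^n)=\sum m_{i_0i_1}\otimes a^1_{i_1i_2}\otimes\dots\otimes a^n_{i_ni_0}.\]
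The composite is multiplication by $|W|$, which is invertible.
\end{proof}

\begin{theorem}\label{thm:free}
Let $W$ be a finite Coxeter group and $B,B'\in\calB$. Then $\HH_j(R,B)$ and $\Ext^j_{R^e}(B,B')$ are free left $R$-modules of finite rank for all $j$.
\end{theorem}
\begin{proof}
Graded freeness passes to summands, so we may assume that $B$ and $B'$ are Bott-Samelson bimodules. By Proposition \ref{prop:Lambda} and Lemma \ref{lem:retract}, the finitely generated graded module $\HH_j(R,B)$ is projective over $A$, hence free over $A$. If it is nonzero, it has depth $r$ over $R$, and so it is free over $R$ by the Auslander-Buchsbaum formula. Adjunction and the self-duality of the Koszul resolution of $R$ give isomorphisms of left $R$-modules
\[\Ext^j_{R^e}(B,B')\ \cong\ \Ext^j_{R^e}(R,B'\otimes_RB^*)\ \cong\ \HH_{r-j}(R,B'\otimes_RB^*).\qedhere\]
\end{proof}

\section{Morphisms between stabilized Soergel bimodules}\label{s:stab}

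In this section we prove Theorem \ref{i3}. For a bimodule $M$ we write $\widehat M:=S\otimes_{R^e}M$. If $M$ is finitely generated as a left $R$-module, then $\widehat M=\widehat R\otimes_RM$. We write $M\st$ for the stabilization of $\widehat M$.

\subsection{A spectral sequence for morphisms of stabilizations}

Let $f$ be a potential. Let $M$ and $N$ be finitely generated $S/(F)$-modules, and let $(Q_\bullet,\sigma_0)$ be a finite free resolution of $M$ over $S$. By \cite[Section 7]{Ei} there are maps $\sigma_k:Q_i\to Q_{i+2k-1}$, for $k\geq1$, such that
\begin{equation}\label{eq:homotopies}
\sigma_0\sigma_1+\sigma_1\sigma_0=F,\qquad\sum_{i+j=k}\sigma_i\sigma_j=0\quad(k\geq2).
\end{equation}
Put $C^i:=\Hom_S(Q_i,N)$, and let $d_k:C^i\to C^{i+1-2k}$ be precomposition with $\sigma_k$. Since $FN=0$, the sum $d:=\sum_kd_k$ makes $C:=\bigoplus_iC^i$ a $\ZZ/2$-graded complex.

\begin{fact}[{\cite{Ei}, \cite{Bu}; see also \cite[Sections 2.1--2.3]{Be}}]\label{fact:stab}\leavevmode
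\begin{enumerate}
\item[(a)] Stabilization takes short exact sequences to exact triangles, and $M\st\simeq0$ if and only if $M$ has finite projective dimension over $S/(F)$.
\item[(b)] $M\st$ is the factorization $(\bigoplus_iQ_i,\sum_k\sigma_k)$. Its reduction modulo $F$, viewed as a $2$-periodic complex, agrees in high degrees with a free resolution of $M$ over $S/(F)$.
\item[(c)] $\Hom_{\HMF}(M\st,N\st[j])\cong H^j(C,d)$ for $j\in\ZZ/2$. The stabilization of a map $M\to N$ corresponds to the class of the composite $Q_0\to M\to N$.
\end{enumerate}
\end{fact}

Part (c) is the computation of Tate cohomology by the complete resolution in (b). The cohomology of $d_0$ is $\Ext^*_S(M,N)$. By \eqref{eq:homotopies}, $d_1$ induces a differential
\[\delta_f:\ \Ext^i_S(M,N)\longrightarrow\Ext^{i-1}_S(M,N).\]

\begin{lem}\label{lem:ss}\leavevmode
\begin{enumerate}
\item[(a)] The homology of $\delta_f$ is annihilated by all partial derivatives of $F$.
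\item[(b)] If this homology is concentrated in a single degree $c$, then it is isomorphic to $H^c(C,d)$, and $H^{c+1}(C,d)=0$. For $c=0$ the isomorphism is induced by the inclusion $\Hom_S(M,N)\subset C^0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose bases of the $Q_i$ and apply a partial derivative $\partial$ to the entries of $\sigma_0$ and $\sigma_1$. Let $\theta$ and $\eta$ be precomposition with $\partial\sigma_0$ and $\partial\sigma_1$. Differentiating $\sigma_0^2=0$ and the first equation of \eqref{eq:homotopies} gives
\[\theta d_0+d_0\theta=0,\qquad \theta d_1+d_1\theta+\eta d_0+d_0\eta=\partial F.\]
So $\theta$ acts on $\Ext_S^*(M,N)$, and there $\theta\delta_f+\delta_f\theta=\partial F$.

(b) Unfold $C$ to the $\ZZ$-graded complex $C[u^{\pm1}]$, with $\deg u=2$ and differential $\sum_ku^kd_k$. The decreasing filtration by powers of $u$ is finite in each degree. Its spectral sequence has first page $\Ext_S^*(M,N)[u^{\pm1}]$ with differential $u\delta_f$. The differential on the $k$-th page changes the $\Ext$-degree by $1-2k$, so under our hypothesis it vanishes for $k\geq2$. In total degree $0$ the last nonzero step of the filtration is $C^0$, which gives the final assertion.
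\end{proof}

\subsection{Parity and fullness}

\begin{theorem}\label{thm:full}
Let $f$ be isolated and $B,B'\in\calB$. Then $\Hom_{\HMF}(B\st,{B'}\st[1])=0$, and stabilization gives an exact sequence
\[\Ext^1_S(\widehat B,\widehat{B'})\xrightarrow{\ \delta_f\ }\Hom_S(\widehat B,\widehat{B'})\longrightarrow\Hom_{\HMF}\big(B\st,{B'}\st\big)\longrightarrow0.\]
The nonzero $B_w\st$ have local endomorphism rings and are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
The module $\widehat B$ has depth $r$ over the $2r$-dimensional regular ring $S$, so it has projective dimension $r$. By Theorem \ref{thm:free},
\[0\to\Ext^r_S(\widehat B,\widehat{B'})\xrightarrow{\ \delta_f\ }\cdots\xrightarrow{\ \delta_f\ }\Ext^0_S(\widehat B,\widehat{B'})\to0\]
is a complex of finite free modules over the $r$-dimensional regular local ring $\widehat R$. Its homology is annihilated by $(\partial f)$ by Lemma \ref{lem:ss}(a), so it has finite length. The acyclicity lemma \cite[Lemme 1.8]{PS} states that a complex $0\to L_r\to\dots\to L_0$ of finite modules with $\operatorname{depth}L_i\geq i$ is exact in positive degrees, provided each homology module in positive degree is zero or of depth zero. Hence the homology is concentrated in degree $0$. The first two claims now follow from Lemma \ref{lem:ss}(b) and Fact \ref{fact:stab}(c).

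By Fact \ref{fact:soergel}(e), the ring $\End_S(\widehat B_w)$ is local. Its maximal ideal is the kernel of the projection $\varepsilon$ onto the degree zero part $\CC$. If $B_w\st\not\simeq0$, then the kernel of stabilization is a proper ideal, so it lies in $\ker\varepsilon$, and the quotient is local. If moreover $B_w\st\simeq B_x\st$, then fullness gives a composite $\widehat B_w\to\widehat B_x\to\widehat B_w$ on which $\varepsilon$ takes the value $1$. By Fact \ref{fact:soergel}(e) this forces $x=w$.
\end{proof}

The last term of the exact sequence has finite length. So the uncompleted space $\Hom(B,B')$ already surjects onto it.

\subsection{The dimensions of the morphism spaces}\label{ss:euler}

Let $f$ be isolated, and let $\tau_f:\CC W\to\CC$ be the character of $\Omega_f$. For $w\in W$ the differential of $f$ at a point of the fixed space $V^w$ is $w$-invariant. Hence every critical point of $f|_{V^w}$ is a critical point of $f$, and $f|_{V^w}$ has a finite Milnor number $\mu(f|_{V^w})$ at $0$. We put $\mu=1$ if $V^w=0$.

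\begin{fact}[Wall \cite{Wa}]\label{fact:wall}
The reduced cohomology of the Milnor fibre of $f:V\to\CC$ at $0$ is isomorphic to $\Omega_f$ as a $W$-module, and
\[\tau_f(w)=(-1)^{r-\dim V^w}\mu(f|_{V^w}).\]
\end{fact}

If $df(0)\neq0$, then all terms in Fact \ref{fact:wall} are zero.

\begin{theorem}\label{thm:dim}
Let $f$ be isolated and $B,B'\in\calB$. Then
\[\dim\Hom_{\HMF}\big(B\st,{B'}\st\big)\ =\ \tau_f\big([B]^*[B']\big).\]
\end{theorem}
\begin{proof}
The Jacobian ring of $F$ is finite-dimensional, and hence so are all morphism spaces in $\HMF(S,F)$. For bimodules $M,N$ annihilated by $F$ put
\[\chi(M,N):=\dim\Hom_{\HMF}(M\st,N\st)-\dim\Hom_{\HMF}(M\st,N\st[1]).\]
By Fact \ref{fact:stab}(a), $\chi$ is additive on short exact sequences in each variable. By Theorem \ref{thm:full}, the dimension we want is $\chi(B,B')$. It therefore suffices to show that $\chi(R_x,R_y)=\tau_f(x^{-1}y)$. The automorphism $\mathrm{id}\times x$ of $V\times V$ preserves $F$ and carries the graphs of $x$ and $y$ to those of $1$ and $yx^{-1}$. So we only need to show that $\chi(R,R_w)=\tau_f(w)$.

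Put $p:=\dim V^w$. Choose coordinates $x_1,\dots,x_r$ on $V$ which are eigenvectors of $w$, the first $p$ of them invariant. Let $y_1,\dots,y_r$ be the same coordinates on the second factor, and write $F=\sum_i(x_i-y_i)g_i$. Take for $Q_\bullet$ the Koszul complex of the $x_i-y_i$. We may take for $\sigma_1$ exterior multiplication by $(g_1,\dots,g_r)$, and $\sigma_k=0$ for $k\geq2$.

On $\widehat R_w\cong\widehat R$, the element $x_i-y_i$ acts as zero for $i\leq p$ and as a nonzero scalar multiple of $x_i$ for $i>p$. Hence
\[\Ext_S^{r-p+j}(\widehat R,\widehat R_w)\ \cong\ \CC[[x_1,\dots,x_p]]\otimes{\textstyle\bigwedge^j}\CC^p,\]
and $\delta_f$ is the Koszul differential of the restrictions of $g_1,\dots,g_p$ to $\{(v,v):v\in V^w\}$. These restrictions are the partial derivatives of $f|_{V^w}$. They form a regular sequence or generate the unit ideal. So the homology of $\delta_f$ is concentrated in degree $r-p$ and has dimension $\mu(f|_{V^w})$. Lemma \ref{lem:ss}(b) and Fact \ref{fact:wall} finish the proof.
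\end{proof}

\begin{ex}
Let $W=\{1,s\}$, $V=\CC$ and $f=x^{2k}$. Then $\tau_f(1)=2k-1$ and $\tau_f(s)=-1$, so the endomorphism ring of $B_s\st$ has dimension $\tau_f(2+2s)=4(k-1)$. Directly, $B_s\st$ is the factorization of $x^{2k}-y^{2k}$ with first factor $x^2-y^2$. Its endomorphism ring is $\CC[x,y]/(x^2-y^2,x^{2k-2})$, which has the same dimension.
\end{ex}

\section{The Soergel bimodules killed by stabilization}\label{s:vanish}

In this section $f$ is an arbitrary potential. We reduce to the isolated case by perturbing $f$, which is the reason for having allowed inhomogeneous potentials.

\subsection{Changing the potential}

Part (a) of the next lemma is a special case of a result of Avramov \cite{Av}. We include the short proof.

\begin{lem}\label{lem:perturb}
Let $f$ be a potential.
\begin{enumerate}
\item[(a)] Let $f'$ be a potential with $f-f'\in\frm^2$, and let $B\in\calB$. Then $B\st\simeq0$ if and only if $B^{\{f'\}}\simeq0$. Moreover $\Ob_f=\Ob_{f'}$.
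\item[(b)] There is an isolated potential $f'$ with $f-f'\in\frm^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $F':=f'\otimes1-1\otimes f'$, and let $z_1,\dots,z_{2r}$ be coordinates on $V\times V$. For $a,b\in\frm$ we have
\begin{equation}\label{eq:leibniz}
ab\otimes1-1\otimes ab=(a\otimes1)(b\otimes1-1\otimes b)+(1\otimes b)(a\otimes1-1\otimes a).
\end{equation}
So we can write $F=\sum z_ig_i$ and $F'=\sum z_ig_i'$ in such a way that each $g_i-g_i'$ annihilates $B$. Apply Fact \ref{fact:stab}(b) to the Koszul resolution of the residue field $\CC$. It shows that $\Tor_j^{S/(F)}(\CC,\widehat B)$ is computed for $j\gg0$ by a $2$-periodic complex which depends only on the actions of the $z_i$ and $g_i$ on $\widehat B$. Hence these groups are the same for $F$ and $F'$. Their vanishing for $j\gg0$ is equivalent to finite projective dimension.

The last claim holds because the partial derivatives of an element of $\frm^2$ lie in $\frm R$.

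(b) Let $f_1,\dots,f_r$ be homogeneous generators of $A$. The linear system spanned by $f,f_1^2,\dots,f_r^2$ has base locus $\{0\}$. By Bertini's theorem, a general $f'=f+\sum c_if_i^2$ has no critical point on $f'^{-1}(0)\setminus\{0\}$. As $f'$ is locally constant on its critical locus, it has no critical point in a punctured neighbourhood of $0$.
\end{proof}

\subsection{The vanishing criterion}

\begin{theorem}\label{thm:main}
Let $W$ be a finite Coxeter group and $f$ a potential.
\begin{enumerate}
\item[(a)] For $B\in\calB$, we have $B\st\simeq0$ if and only if $[B]$ acts as zero on $\Ob_f$.
\item[(b)] If $B_w\st\simeq0$ and $x\leLR w$, then $B_x\st\simeq0$.
\item[(c)] $B_w\st\simeq0$ if and only if $\Ob_f$ has no constituent in $\Irr(\cc)$ for any $\cc\leLR w$.
\end{enumerate}
If $f$ is isolated, then $\Ob_f$ may be replaced by $\Omega_f$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:perturb} we may assume that $f$ is isolated. Then $\frm$ acts nilpotently on $\Omega_f$ by $W$-homomorphisms, and $\Ob_f=\Omega_f/\frm\Omega_f$. By Nakayama's lemma, applied to each isotypic component, $\Omega_f$ and $\Ob_f$ have the same set of irreducible constituents. So they have the same annihilator in $\CC W$.

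(a) Choose a $W$-invariant Hermitian inner product on $\Omega_f$. As $[B]$ has real coefficients, $[B]^*$ acts as the adjoint of $[B]$. Hence $\tau_f([B]^*[B])=0$ if and only if $[B]$ acts as zero. By Theorem \ref{thm:dim} this number is $\dim\End_{\HMF}(B\st)$.

(b) The bimodule $B_x$ is a summand of some $B=B_y\otimes_RB_w\otimes_RB_z$. By (a), the element $[B]=b_yb_wb_z$ acts as zero. By (a) again, $B\st\simeq0$.

(c) Let $\cc_w$ be the cell of $w$. By (a) and (b), $B_w\st\simeq0$ if and only if $I_{\leq\cc_w}$ annihilates $\Ob_f$. Now use Section \ref{ss:cells}.
\end{proof}

\subsection{Support varieties}

We now fix $w$ and let $f$ vary.

\begin{prop}\label{prop:linear}
There is a graded linear subspace $\calV(w)\subset\frm/\frm^2$ such that, for every potential $f$, we have $B_w\st\not\simeq0$ if and only if the class of $f$ lies in $\calV(w)$.
\end{prop}
\begin{proof}
Let $0\to\widehat B_w\to E\to\widehat B_w\to0$ be an extension of $S$-modules. Lift the augmentation of $Q_\bullet$ to $\alpha:Q_0\to E$. The class of $E$ is represented by $\alpha\sigma_0$, and $\alpha\sigma_0\sigma_1=F\alpha$ on $Q_0$. So $\delta_f[E]$ is the map from the quotient to the submodule induced by multiplication by $F$ on $E$.

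This description makes sense before completion and for all $f\in\frm$. It shows that $\delta_f:\Ext^1_{R^e}(B_w,B_w)\to\End(B_w)$ is linear in $f$, and homogeneous of degree $\deg f$ if $f$ is homogeneous. Let $\varepsilon:\End(B_w)\to\CC$ be the projection onto degree zero. By \eqref{eq:leibniz}, $\varepsilon\delta_f=0$ for $f\in\frm^2$. Therefore
\[\calV(w):=\{f+\frm^2\ :\ \varepsilon\delta_f=0\}\]
is a graded linear subspace. For isolated $f$, Theorem \ref{thm:full} shows that $B_w\st\not\simeq0$ if and only if the image of $\delta_f$ is a proper ideal of the local ring $\End_S(\widehat B_w)$. This means $\varepsilon\delta_f=0$. The general case follows from Lemma \ref{lem:perturb}.
\end{proof}

The \emph{complexity} of a module over a local ring is the least $c\geq0$ such that its Betti numbers $\beta_j$ are $O(j^{c-1})$. Assume $V^W=0$. The coinvariant algebra $R/\frm R$ is then a complete intersection of codimension $r$. The \emph{support variety} of a nonzero finite $R/\frm R$-module $D$ consists of $0$ and the classes in $\frm/\frm^2$ of those $f$ for which $D$ has infinite projective dimension over $\widehat R/(f)$. By \cite{Av,AB}, its dimension is the complexity of $D$.

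\begin{cor}\label{cor:support}
Assume $V^W=0$. The support variety of the Soergel module $D_w:=B_w\otimes_R\CC$ is the linear space $\calV(w)$. It depends only on the two-sided cell of $w$.
\end{cor}
\begin{proof}
The coordinates of the second factor of $V\times V$ form a regular sequence on $\widehat B_w$. Since $f\neq0$, they also form one on $S/(F)$. Hence the projective dimension of $\widehat B_w$ over $S/(F)$ equals that of $D_w$ over $\widehat R/(f)$. The last claim follows from Theorem \ref{thm:main}(b).
\end{proof}

\section{Connecting stabilization to nilpotent orbits}\label{s:orbits}

In this section $W$ is the Weyl group of a complex reductive Lie algebra $\frg$, and $V=\frt$ is a Cartan subalgebra. We identify $A$ with the ring of invariant polynomials on $\frg$. The modules $\Omega_f$ and $\Ob_f$ are still formed on $\frt$.

\subsection{Springer representations and cells}

For nilpotent $e\in\frg$ let $\Fl_e$ be the variety of Borel subalgebras containing $e$. We use Lusztig's construction \cite{Lu81} of the action of $W$ on $H^*(\Fl_e)$, for which $H^0$ is trivial. Each $E\in\Irr(W)$ occurs in the top cohomology of $\Fl_e$ for $e$ in a unique nilpotent orbit $\calO(E)$. The trivial representation belongs to the regular orbit.

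The sets $\Irr(\cc)$ are Lusztig's families \cite{Lu84}. Since we work with $b_s=1+s$, the set $\Irr(\cc)$ is the family which Lusztig attaches to the cell $\cc w_0$. It contains a unique special representation $E_\cc$. We put $\calO_\cc:=\calO(E_\cc)$, and $\calO_w:=\calO_\cc$ for $w\in\cc$.

\begin{fact}\label{fact:springer}\leavevmode
\begin{enumerate}
\item[(a)] If $E$ occurs in $H^*(\Fl_e)$, then $e\in\overline{\calO(E)}$ \cite{BM}.
\item[(b)] If $E\in\Irr(\cc)$, then $\calO(E)\subset\overline{\calO_\cc}$ (\cite{GM}; see also \cite[Section 5]{Ge}).
\item[(c)] $\cc'\leLR\cc$ if and only if $\calO_\cc\subset\overline{\calO_{\cc'}}$ \cite[Corollary 5.6]{Ge}.
\item[(d)] Distinct left cells in one two-sided cell are incomparable in the left order \cite{Lu84}.
\item[(e)] Let $\mathbf l\subset\cc$ be a left cell, and let $M_{\mathbf l}$ be its cell module, with basis $(b_x)_{x\in\mathbf l}$. The element $\sum_{y\in W}b_y$ has an eigenvector in $M_{\mathbf l}$ with positive coordinates, and this vector generates a submodule isomorphic to $E_\cc$ \cite[Section 5 and Proposition 9]{KM}.
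\end{enumerate}
\end{fact}

From (e) we only use that the submodule is irreducible with Springer orbit $\calO_\cc$. For the three exceptional two-element families in types $E_7$ and $E_8$, both members have this orbit, so it is not necessary to distinguish them.

\subsection{The Milnor fibre at a nilpotent element}

\begin{prop}\label{prop:milnor}
Let $f$ be an isolated potential and $e\in\frg$ nilpotent. Then $df(e)=0$ if and only if $H^*(\Fl_e)$ and $\Omega_f$ have an irreducible constituent in common.
\end{prop}
\begin{proof}
Let $\widetilde\frg$ be the Grothendieck-Springer resolution and $X:=\frg\times_{\frt/W}\frt$. Let $\nu:\widetilde\frg\to X$, $p:X\to\frt$ and $q:X\to\frg$ be the natural maps. Then $q$ is finite, $p\nu$ is smooth, and $\nu$ is proper, birational and small. So $\calK:=\mathbf R\nu_*\CC$ is a shift of the intersection complex of $X$, and hence is equivariant for the action of $W$ on $X$. The induced action on $q_*\calK$ is the one of \cite{Lu81}. Its invariant part is the constant sheaf on $\frg$, and its stalk at $e$ is $H^*(\Fl_e)$. In particular $H^*(\Fl_e)^W=\CC$.

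Write $\psi$ for nearby cycles with respect to the pullback of $f$ to any of these spaces. Base change and cup product define a morphism
\[\calK|_{f=0}\otimes p^*\psi(\CC_\frt)\longrightarrow\psi(\calK).\]
It is $W$-equivariant by naturality. By proper base change and the projection formula, it is obtained by applying $\mathbf R\nu_*$ to the base change map $(p\nu)^*\psi(\CC_\frt)\to\psi(\CC_{\widetilde\frg})$. The latter is an isomorphism because $p\nu$ is smooth.

Now take stalks at $(e,0)$, which is the only point of $X$ above $e$, and then take $W$-invariants. Since $\psi$ commutes with $q_*$, we obtain for the Milnor fibres of $f$ on $\frg$ and on $\frt$
\[H^*\big(\Mil(f,e)\big)\ \cong\ \Big(H^*(\Fl_e)\otimes H^*\big(\Mil(f|_\frt,0)\big)\Big)^W .\]
By Fact \ref{fact:wall}, the reduced cohomology of $\Mil(f,e)$ therefore has total dimension $\dim(H^*(\Fl_e)\otimes\Omega_f)^W$. Representations of $W$ are self-dual, so this is nonzero if and only if there is a common constituent.

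If $df(e)\neq0$, then $\Mil(f,e)$ is contractible. If $df(e)=0$, then by A'Campo's theorem \cite{AC} the monodromy has Lefschetz number $0$, so the reduced cohomology is nonzero.
\end{proof}

\subsection{The criterion for Weyl groups}

To pass from arbitrary constituents of $\Omega_f$ to special ones, we use that the traces in Theorem \ref{thm:dim} are dimensions, and hence non-negative. Say that a cell $\cc$ \emph{survives} if $B_x\st\not\simeq0$ for $x\in\cc$. By Theorem \ref{thm:main}(b) this does not depend on $x$.

\begin{lem}\label{lem:special}
Let $f$ be isolated, and let $\cc$ be minimal for $\leLR$ among the surviving cells. Then $E_\cc$ occurs in $\Omega_f$.
\end{lem}
\begin{proof}
By minimality and Theorem \ref{thm:main}, the ideal $I_{<\cc}$ annihilates $\Omega_f$. Choose a left cell $\mathbf l\subset\cc$. By Fact \ref{fact:springer}(d), each $b_y$ with $y$ strictly below $\mathbf l$ in the left order lies in $I_{<\cc}$. So the action on $\Omega_f$ induces a homomorphism of left $W$-modules $M_{\mathbf l}\to\End_\CC(\Omega_f)$. Its target is a sum of copies of $\Omega_f$.

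Let $v=\sum_{x\in\mathbf l}v_xb_x$, with all $v_x>0$, be the vector from Fact \ref{fact:springer}(e). By Theorem \ref{thm:dim},
\[\tau_f(v^*v)=\sum_{x,y\in\mathbf l}v_xv_y\dim\Hom_{\HMF}\big(B_x\st,B_y\st\big)\ >\ 0 .\]
Hence $v$ has nonzero image, and the irreducible module which it generates embeds into $\End_\CC(\Omega_f)$.
\end{proof}

\begin{theorem}\label{thm:orbit}
Let $f$ be any potential, $w\in W$ and $e\in\calO_w$. Then $B_w\st\simeq0$ if and only if $df(e)\neq0$.
\end{theorem}
\begin{proof}
The elements of $\frm$ vanish at $e$, so $df(e)$ depends only on $f$ modulo $\frm^2$. By Lemma \ref{lem:perturb} we may therefore assume that $f$ is isolated. Let $\cc$ be the cell of $w$.

Suppose $df(e)=0$. By Proposition \ref{prop:milnor}, some irreducible $E$ occurs in both $H^*(\Fl_e)$ and $\Omega_f$. Let $\cc'$ be the cell with $E\in\Irr(\cc')$. By Fact \ref{fact:springer}(a),(b) we have $e\in\overline{\calO(E)}\subset\overline{\calO_{\cc'}}$. So $\cc'\leLR\cc$ by Fact \ref{fact:springer}(c), and Theorem \ref{thm:main}(c) gives $B_w\st\not\simeq0$.

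Conversely, suppose that $\cc$ survives. Choose a minimal surviving cell $\cc'\leLR\cc$. By Lemma \ref{lem:special}, $E_{\cc'}$ occurs in $\Omega_f$. It also occurs in $H^*(\Fl_{e'})$ for every $e'\in\calO_{\cc'}$. By Proposition \ref{prop:milnor}, $df$ vanishes on $\calO_{\cc'}$, and hence on its closure. This closure contains $e$ by Fact \ref{fact:springer}(c).
\end{proof}

For a Weyl group, the Soergel module $D_w$ is the intersection cohomology of the Schubert variety of $w$, and $R/\frm R$ is the cohomology ring of the flag variety.

\begin{cor}\label{cor:cx}
Let $\frg$ be semisimple of rank $r$, let $\pi:\frg\to\frt/W$ be the adjoint quotient, and let $e\in\calO_w$. The support variety of $D_w$ is $\{f\in\frm/\frm^2:df(e)=0\}$, and the complexity of $D_w$ over $R/\frm R$ is $r-\rk(d\pi_e)$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:orbit} and Corollary \ref{cor:support}. The map $f\mapsto df(e)$ on $\frm/\frm^2$ is the transpose of $d\pi_e$.
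\end{proof}

\subsection{Examples}

\begin{ex}
Let $\frg=\mathfrak{gl}_m$. The Jordan type of $\calO_w$ is the transpose of the Robinson-Schensted shape of $w$, so the largest Jordan block has as its size the number of rows. The potential $\sum x_i^{n+1}$ extends to $\tr X^{n+1}$, whose gradient is $(n+1)X^n$. Thus $B_w\st\simeq0$ if and only if the shape of $w$ has more than $n$ rows. This is \cite[Theorem 3]{Be} together with its converse.
\end{ex}

\begin{ex}
Let $\frg$ be orthogonal or symplectic, and let $\lambda_1\geq\lambda_2\geq\cdots$ be the Jordan type of $\calO_w$. The potential $f=\sum x_i^{2k}$ extends to $\frac12\tr X^{2k}$, with gradient $kX^{2k-1}\in\frg$. Hence
\[B_w\st\simeq0\quad\Longleftrightarrow\quad\lambda_1\geq2k.\]
In type $D_m$ there is also the potential $f=x_1\cdots x_m$. It extends to a multiple of the Pfaffian, whose partial derivatives are the principal sub-Pfaffians of size $2m-2$. So in this case $B_w\st\simeq0$ if and only if the elements of $\calO_w$ have rank $2m-2$, that is, exactly two Jordan blocks.
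\end{ex}

\begin{ex}
Let $\frg$ be of type $E_8$, let $f$ be a fundamental invariant of polynomial degree $24$, and let $w=sw_0$ for a simple reflection $s$. Then $\calO_w$ is the subregular orbit, where $d\pi$ has rank $7$ \cite[Section 8]{Sl}. Complete $e\in\calO_w$ to an $\mathfrak{sl}_2$-triple. The gradient at $e$ of an invariant of degree $d$ has weight $2(d-1)$, and the weight $58$ occurs in $\frg$ only for the regular orbit. So $\calV(w)$ is spanned by the fundamental invariant of degree $30$, and $B_w\st\simeq0$.

This vanishing cannot be obtained from longest elements of parabolic subgroups, as in \cite{Be}. The degrees of a proper parabolic subgroup $W_I$ are at most $18$, so $f$ lies in the square of the maximal graded ideal of $R^{W_I}$. By Proposition \ref{prop:linear} for $W_I$, no $B_x$ with $x\in W_I$ is killed by stabilization.
\end{ex}

\addcontentsline{toc}{section}{References}
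\begin{thebibliography}{GHW}

\bibitem[AC]{AC} N.~A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. \textbf{35} (1973), 113--118.

\bibitem[Av]{Av} L.~L.~Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.

\bibitem[AB]{AB} L.~L.~Avramov and R.-O.~Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem[Be]{Be} H.~Becker, \emph{Khovanov-Rozansky homology via Cohen-Macaulay approximations and Soergel bimodules}, arXiv preprint, 2011.

\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris \textbf{292} (1981), 707--710.

\bibitem[Bu]{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

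\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[EL]{EL} B.~Elias and A.~Lauda, \emph{Trace decategorification of the Hecke category}, J. Algebra \textbf{449} (2016).

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem[Ge]{Ge} M.~Geck, \emph{On the Kazhdan-Lusztig order on cells and families}, Comment. Math. Helv. \textbf{87} (2012), 905--927.

\bibitem[GM]{GM} M.~Geck and G.~Malle, \emph{On special pieces in the unipotent variety}, Experiment. Math. \textbf{8} (1999), 281--290.

\bibitem[GHW]{GHW} E.~Gorsky, M.~Hogancamp and P.~Wedrich, \emph{Derived traces of Soergel categories}, Int. Math. Res. Not. (2022).

\bibitem[KR]{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

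\bibitem[KM]{KM} T.~Kildetoft and V.~Mazorchuk, \emph{Special modules over positively based algebras}, Doc. Math. \textbf{21} (2016); arXiv:1601.06975.

\bibitem[Li]{Li} C.~Li, \emph{The two-color Ext Soergel calculus}, arXiv:2211.07802.

\bibitem[Lo]{Lo} J.-L.~Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem[Lu81]{Lu81} G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. \textbf{42} (1981), 169--178.

\bibitem[Lu84]{Lu84} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, Princeton Univ. Press, 1984.

\bibitem[MY]{MY} M.~Mackaay and Y.~Yonezawa, \emph{$\mathfrak{sl}_N$-web categories and categorified skew Howe duality}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

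\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob, \emph{Chern characters and Hirzebruch-Riemann-Roch formula for matrix factorizations}, Duke Math. J. \textbf{161} (2012), 1863--1926.

\bibitem[Ra]{Ra} J.~Rasmussen, \emph{Some differentials on Khovanov-Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Derivatives of invariant polynomials on a semisimple Lie algebra}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{15} (1987), 228--241.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[So]{So} W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{A note on symmetry of singularities}, Bull. London Math. Soc. \textbf{12} (1980), 169--175.

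\bibitem[WW]{WW} B.~Webster and G.~Williamson, \emph{The geometry of Markov traces}, Duke Math. J. \textbf{160} (2011); arXiv:0911.4494.

\bibitem[Wi]{Wi} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011), 4555--4632.

\end{thebibliography}

\end{document}
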